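# The Gumbel limit alone implies sum–max independence: Fisher's test for high-dimensional covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu, Li and Xue proved that the Li–Chen and Cai–Liu–Xia two-sample covariance statistics are asymptotically independent for Gaussian data, under spectral and sparsity conditions and with $\log p=o(n^{1/5})$. We show that no condition on the dependence structure is needed beyond the Gumbel limit of the maximum itself. Under coordinatewise moment conditions and $\log p=o(n^{1/3})$, that limit forces the maximum to be asymptotically independent of every U-statistic of bounded order, uniformly over kernels. The joint limit behind Fisher's test therefore holds if and only if its two marginal limits hold. We also give explicit non-Gaussian conditions for these limits, under which the exponent $1/3$ is optimal.

## 1. Setting and previous results

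We observe $n_1$ copies of $X\in\mathbb R^p$ and $n_2$ copies of $Y\in\mathbb R^p$, all independent. The covariance matrices are $\Sigma_1=(\sigma_{ij1})$ and $\Sigma_2=(\sigma_{ij2})$. The laws may depend on $n=n_1+n_2$, and $n,p\to\infty$. The null hypothesis is $H_0:\Sigma_1=\Sigma_2=\Sigma$.

The statistic of Li and Chen [2] is $T=A+B-2C$. Here $A,B,C$ are U-statistics of order four estimating $\operatorname{tr}\Sigma_1^2$, $\operatorname{tr}\Sigma_2^2$ and $\operatorname{tr}\Sigma_1\Sigma_2$. It is standardized by a linear combination $\hat\sigma$ of $A$ and $B$. We set $T/\hat\sigma=0$ if $\hat\sigma=0$.

The statistic of Cai, Liu and Xia [3] is
$$M=\max_{i\le j}\frac{(\hat\sigma_{ij1}-\hat\sigma_{ij2})^2}{\hat\theta_{ij1}/n_1+\hat\theta_{ij2}/n_2},\qquad M^\circ=M-4\log p+\log\log p .$$
Here $\hat\sigma_{ij1}$ and $\hat\theta_{ij1}$ are the empirical mean and variance of $(X_i-\bar X_i)(X_j-\bar X_j)$, and likewise for $Y$. Put $G(x)=\exp(-e^{-x/2}/\sqrt{8\pi})$. Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$.

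The main theorem of Yu, Li and Xue [1] states that under $H_0$,
$$P(T/\hat\sigma\le t,\ M^\circ\le x)\to\Phi(t)G(x)\quad\text{for all }t,x. \tag{1}$$
Fisher's combination of the two p-values is then asymptotically $\chi^2_4$. They assume:

- Gaussian data, $n_1/n$ converging in $(0,1)$, and $\log p=o(n^{1/5})$;
- the $O(\log p)$ largest eigenvalues contribute a vanishing share of $\operatorname{tr}\Sigma^2$;
- the weak-correlation condition of [3], which implies (B1) below with $\delta=(\log p)^{-1-\alpha}$.

These are the hypotheses of the arXiv version. To my knowledge, the journal version adds a non-Gaussian size guarantee through a Lyapunov-type bound. I did not have its full text.

Other sufficient conditions for sum–max independence are known. He et al. [4] treat a particular family of U-statistics. Non-Gaussian results cover quadratic forms in independent variables [6] and white-noise tests [7]. Feng, Jiang, Li and Liu [5, Theorem 3] treat $\sum g_j^2$ and $\max g_j^2$ for a Gaussian vector $g$, under correlation and eigenvalue conditions stronger than those of their two marginal theorems.

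Shi [8] recently unified many such proofs. His criterion requires control of the binomial moments of the number of exceedances, and an estimate for the particular sum statistic jointly with each finite set of exceedances. Neither is required here.

## 2. Results

Put $X_i^\circ=(X_i-EX_i)/\sqrt{\sigma_{ii1}}$ and $Y_i^\circ=(Y_i-EY_i)/\sqrt{\sigma_{ii1}}$. All constants are independent of $n$.

**(A1)** $n_1\asymp n_2$ and $\max_{i,j}|EX_i^\circ X_j^\circ-EY_i^\circ Y_j^\circ|=o((n\log p)^{-1/2})$.

**(A2)** $\operatorname{Var}(X_i^\circ X_j^\circ)+\operatorname{Var}(Y_i^\circ Y_j^\circ)\ge\tau>0$ for all $i,j$.

**(A3)** One of the following holds, uniformly over the coordinates $W$ of $X^\circ$ and $Y^\circ$:

- (a) $Ee^{\eta W^2}\le C$ for some $\eta>0$, and $\log p=o(n^{1/3})$;
- (b) $E|W|^q\le C$ and $p=O(n^\gamma)$, where $q>4\gamma+4$.

Condition (A1) covers $H_0$ and alternatives with small entrywise differences. No sparsity, spectral, mixing or factor structure is assumed.

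Write $Z=(Z_1,\dots,Z_n)$ for the pooled sample. A statistic has *order at most $k$* if it is a sum of real measurable functions of at most $k$ observations each. No symmetry or integrability is required. Let $\mathcal A_k$ be the class of Boolean combinations of at most $k$ events $\{U\le0\}$, each $U$ having order at most $k$.

The Efron–Stein energy of a statistic $f$ is
$$\mathcal E(f)=\tfrac12\sum_m E\big(f(Z)-f(Z^{(m)})\big)^2,$$
where $Z^{(m)}$ is $Z$ with $Z_m$ resampled.

**Theorem 1.** Assume (A1)–(A3) and $M^\circ\Rightarrow G$.

(i) For every fixed $k$,
$$\sup_{E\in\mathcal A_k}\ \sup_x\ \big|P(E\cap\{M^\circ\le x\})-P(E)G(x)\big|\to0 .$$

(ii) If $f=f_n$ takes values in $[0,1]$ and $\mathcal E(f)=o(\log p)$, then $\sup_x|\operatorname{Cov}(f,1\{M^\circ\le x\})|\to0$. This is false with $O(\log p)$ in place of $o(\log p)$.

**Corollary 2.** Under (A1)–(A3), the joint limit (1) holds **if and only if** $T/\hat\sigma\Rightarrow\Phi$ and $M^\circ\Rightarrow G$. More generally, if $M^\circ\Rightarrow G$ and $T/\hat\sigma\Rightarrow L$ for any continuous distribution function $L$, then the joint limit is $L(t)G(x)$, and
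$$-2\log\{1-L(T/\hat\sigma)\}-2\log\{1-G(M^\circ)\}\Rightarrow\chi_4^2 .$$

*Proof.* The event $\{T/\hat\sigma\le t\}$ is determined by the signs of $T-t\hat\sigma$ and $\hat\sigma$, so it lies in $\mathcal A_4$. Apply Theorem 1(i) and the continuous mapping theorem. Necessity of the marginal limits is immediate. ∎

Next come checkable conditions under $H_0$. Let $(\rho_{ij})$ be the common correlation matrix.

**(B1)** There are $\mathcal I\subset\{1,\dots,p\}$ with $|\mathcal I|/p\to1$, a constant $r_0<1$, and sequences $\delta=o(1/\log p)$ and $s_p=p^{o(1)}$ with the following properties. Distinct $i,j\in\mathcal I$ have $|\rho_{ij}|\le r_0$. Each $i\in\mathcal I$ has at most $s_p$ indices $j\in\mathcal I$ with $|\rho_{ij}|>\delta$.

**(B2)** For some $\kappa\asymp1$, some $\Delta=O(1)$ and some $\Gamma=(\gamma_{im})$ with $\Gamma\Gamma^\top=(\rho_{ij})$,
$$EX_i^\circ X_j^\circ X_k^\circ X_l^\circ=\kappa(\rho_{ij}\rho_{kl}+\rho_{ik}\rho_{jl}+\rho_{il}\rho_{jk})+\Delta\sum_m\gamma_{im}\gamma_{jm}\gamma_{km}\gamma_{lm}.$$
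The same holds for $Y^\circ$, possibly with other $\kappa,\Delta,\Gamma$.

The case $\Delta=0$ is the elliptical-type condition of [3]. The case $\kappa=1$ covers the *factor model*: each population is an affine image of independent standardized variables with a common fourth moment and bounded eighth moments.

**Theorem 3.** Under $H_0$, (A1)–(A3), (B1) and (B2), we have $M^\circ\Rightarrow G$. Thus Theorem 1 applies, with no eigenvalue condition. If in addition the factor model holds, $n_1/n$ converges in $(0,1)$, and $\operatorname{tr}\Sigma^4=o(\operatorname{tr}^2\Sigma^2)$, then (1) holds.

This contains the theorem of [1] stated above. Gaussianity is removed and the exponent $1/5$ becomes $1/3$. The trace condition only asks that the single largest eigenvalue contribute a vanishing share of $\operatorname{tr}\Sigma^2$.

**Proposition 4.** For every $c>0$ there are bounded data with $\log p\sim cn^{1/3}$, satisfying all other hypotheses of Theorem 3, for which (1) fails.

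The proof of Theorem 1 uses the principle of Benjamini, Kalai and Schramm [9] that noise-sensitive events are asymptotically independent of noise-stable ones. The main new step is Proposition 5: the Gumbel limit itself forces noise sensitivity. The results give no rates of convergence.

Below, "w.h.p." means with probability tending to one, and $\|\cdot\|$ is the maximum norm.

## 3. The Gumbel limit forces noise sensitivity

Let $g\sim N(0,R)$ in $\mathbb R^d$, where $R=(r_{jk})$ is any correlation matrix and $d\to\infty$. Put $u=\sqrt{2\log d}$, and define $u_\lambda$ by $2d\bar\Phi(u_\lambda)=\lambda$. Mills' ratio gives $u_\lambda\sim u$ and, uniformly for bounded $y$,
$$2d\,\bar\Phi(u_\lambda+y/u)=\lambda e^{-y}+o(1). \tag{2}$$
The standard Gumbel limit is the statement
$$P(\|g\|\le u_\lambda)\to e^{-\lambda}\quad\text{for every }\lambda>0. \tag{3}$$

**Proposition 5.** Assume (3). Let $(g,g')$ be centered Gaussian with both marginal covariances $R$ and cross-covariance $\varrho R$. If $0\le\varrho\le1$ and $(1-\varrho)\log d\to\infty$, then
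$$P(\|g\|\le u_\lambda,\ \|g'\|\le u_\lambda)\to e^{-2\lambda}.$$

*Proof.* Write $N(x)=N_\lambda(x)=\#\{j:|x_j|>u_\lambda\}$.

**Step 1: $N(g)$ is asymptotically Poisson.** For $J\subset\{1,\dots,d\}$ let $K_J=\{|g_j|\le u_\lambda\text{ for all }j\in J\}$. The Gaussian correlation inequality [10] says that symmetric convex sets are nonnegatively correlated under every centered Gaussian law. Hence, uniformly in $J$,
$$(1-\lambda/d)^{|J|}\le P(K_J)\le\frac{P(\|g\|\le u_\lambda)}{P(K_{J^c})}\le(1+o(1))(1-\lambda/d)^{|J|}.$$
Average over a random $J$ containing each index independently with probability $z$. This gives $E(1-z)^{N(g)}\to e^{-\lambda z}$ for $z\in[0,1]$. So $N(g)\Rightarrow\text{Poisson}(\lambda)$.

**Step 2: planting an exceedance.** We use the size-bias coupling of the Chen–Stein method [11]. Let $I$ be a uniform index, and let $\zeta$ be a standard normal variable conditioned to exceed $u_\lambda$. Take $I$, $\zeta$ and $(g,g')$ independent. By (2), $\zeta=u_\lambda+O_P(1/u)$. With $r_I$ the $I$th column of $R$, put
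$$g(s)=g+(s-g_I)r_I .$$
Given $I=j$, the vector $g(\zeta)$ has the law of $g$ conditioned on $g_j>u_\lambda$. So for every bounded even function $\psi$,
$$E[N(g)\psi(g)]=\lambda E\psi(g(\zeta)). \tag{4}$$
Let $N^*=N(g(\zeta))-1$. Then $\lambda P(N^*=i)=(i+1)P(N(g)=i+1)$. Hence $N^*\Rightarrow\text{Poisson}(\lambda)$ as well.

**Step 3: most correlations are $o(1/\log d)$.** Put $t_{jk}=u^2|r_{jk}|$. Choose $\eta_n\to0$ such that $|(\zeta-g_I)/u-1|\le\eta_n$ w.h.p. Let $e_{jk}\in\{\pm1\}$ be a sign of $r_{jk}$. If $t_{jk}\le1$, define
$$E_{jk}=\Big\{e_{jk}g_k>u_\lambda-\frac{t_{jk}-\eta_n}{u}\Big\}\cup\Big\{e_{jk}g_k<-u_\lambda-\frac{t_{jk}+\eta_n}{u}\Big\}.$$
If $t_{jk}>1$, define $E_{jk}=\{e_{jk}g_k>u_\lambda-(1-\eta_n)/u\}$. The count $H=\sum_{k\ne I}1_{E_{Ik}}$ has three properties.

- When $|(\zeta-g_I)/u-1|\le\eta_n$, the event $E_{Ik}$ implies $|g_k(\zeta)|>u_\lambda$. So $H\le N^*$ w.h.p.
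- Each $E_{jk}$ implies $|g_k|>u_\lambda-1/u$. By (2), $H\le N_{3\lambda}(g)$ for large $d$.
- By (2), $EH=\lambda\bar w+o(1)$, where $\bar w=d^{-2}\sum_{j,k}w(t_{jk})$. Here $w(t)=\cosh t$ for $t\le1$ and $w(t)=e/2$ for $t>1$.

Now $P(H\ge1)=EH-E(H-1)_+$, and by (3),
$$E(H-1)_+\le E(N_{3\lambda}(g)-1)_+\to3\lambda-1+e^{-3\lambda}\le\tfrac92\lambda^2 .$$
Therefore
$$\lambda\ge1-e^{-\lambda}=\lim P(N^*\ge1)\ge\lambda\limsup\bar w-\tfrac92\lambda^2 .$$
Since $\bar w$ does not depend on $\lambda$, dividing by $\lambda$ and letting $\lambda\downarrow0$ gives $\limsup\bar w\le1$. But $w\ge1$, and $\inf_{t\ge a}w(t)>1$ for each $a>0$. So there is $a_n\to0$ such that only $o(d^2)$ pairs have $t_{jk}>a_n$.

**Step 4: planting changes no other exceedance.** We claim that w.h.p.
$$N(g(s))=N(g)+1\{s>u_\lambda\}\quad\text{for all }s\in[g_I,\zeta]. \tag{5}$$
Let $\mathcal B=\{k\ne I:t_{Ik}>a_n\}$, so that $E|\mathcal B|=o(d)$. By (2) and union bounds, the following hold w.h.p.:

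- $|g_I|\le u_\lambda$ and $0<\zeta-g_I\le2u$;
- $|g_k|\le u_\lambda$ for all $k\in\mathcal B$;
- no $|g_k|$ lies within $2a_n/u$ of $u_\lambda$.

On this event, coordinates outside $\mathcal B\cup\{I\}$ move by at most $2a_n/u$ along the segment, so none crosses the threshold. Thus $N^*=N(g)+N_{\mathcal B}$, where $N_{\mathcal B}$ counts the exceedances of $g(\zeta)$ in $\mathcal B$.

The variables $N^*$ and $N(g)$ have the same limit law. Hence $E[e^{-N(g)}(1-e^{-N_{\mathcal B}})]\to0$. Since $N(g)$ is tight, $N_{\mathcal B}=0$ w.h.p.

For $k\in\mathcal B$, the convex function $s\mapsto|g_k(s)|$ is then at most $u_\lambda$ at both ends of $[g_I,\zeta]$, and hence throughout. This proves (5).

**Step 5: the noisy copy.** Define $g'(s)=g'+(s-g'_I)r_I$. Statement (5) also holds for $g'$. By Gaussian regression, planting $g_I=\zeta$ turns $(g,g')$ into $(g(\zeta),g'(s^*))$, where
$$s^*=g_I'+\varrho(\zeta-g_I).$$
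We have $s^*\ge g'_I$ w.h.p. Also $g'_I-\varrho g_I\sim N(0,1-\varrho^2)$, so
$$u(u_\lambda-s^*)=(1-\varrho)uu_\lambda+O_P\big(1+u\sqrt{1-\varrho}\big)\to\infty$$
in probability. By (5), w.h.p. $N(g(\zeta))=N(g)+1$ and $N(g'(s^*))=N(g')$.

Let $\pi_i=P(N(g)=i,\ N(g')=0)$. Identity (4), applied to the pair, now gives $(i+1)\pi_{i+1}=\lambda\pi_i+o(1)$. Thus $\pi_i=\pi_0\lambda^i/i!+o(1)$ for each $i$. Summing over $i$ and using tightness, $e^{-\lambda}=\pi_0e^\lambda+o(1)$. ∎

## 4. Gaussian approximation at Gumbel levels

General Gaussian approximations over rectangles are in [12, 13, 14]. We need only levels at which the expected number of exceedances is bounded. There a short proof reaches $\log p=o(n^{1/3})$ for arbitrary covariance. It combines Cramér's tilting with the smooth maximum used in [12].

**Lemma 6.** Let $v\to\infty$. Let $V$ be a sum of independent centered variables, each bounded by $b_n=o(1/v)$. Suppose $\Lambda(z)=\log Ee^{zV}$ satisfies $\Lambda'(v)=v+o(1)$ and $\Lambda''(v)\to1$. Put $W=v(V-v)$. For every fixed integrable $w$ of bounded variation,
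$$E[e^Ww(W)]=e^{\Lambda(v)-v^2/2}\,\bar\Phi(v)\Big(\int w+o(1)\Big).$$
The same holds if $V$ is standard normal.

*Proof.* The left side equals $e^{\Lambda(v)-v^2}\tilde Ew(W)$, where the tilted law has density $e^{vV-\Lambda(v)}$. Under this law the summands are still independent. By the Berry–Esseen theorem, $W$ is within Kolmogorov distance $O(b_n)=o(1/v)$ of a normal law with mean $o(v)$ and variance $v^2(1+o(1))$. For normal $V$ this distance is zero.

The density of that normal law, multiplied by $v\sqrt{2\pi}$, tends to one pointwise and boundedly. Hence $\tilde Ew(W)=(\int w+o(1))/(v\sqrt{2\pi})$. Mills' ratio completes the proof. ∎

**Lemma 7.** Let $S=\sum_m\xi_m$ be a sum of independent centered vectors in $\mathbb R^D$, with $D\to\infty$ and $\operatorname{Var}S_a=1$ for all $a$. Suppose $|\xi_{ma}|\le b_n$ and
$$b_n\sqrt{\log D}\to0,\qquad(\log D)^{3/2}\sum_m\max_aE|\xi_{ma}|^3\to0. \tag{6}$$
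If $g\sim N(0,\operatorname{Cov}S)$ and $2D\bar\Phi(v)\to\lambda\in(0,\infty)$, then $P(\|S\|\le v)-P(\|g\|\le v)\to0$.

*Proof.* Append the negatives of all coordinates, so that $\|S\|$ becomes a maximum over $2D$ coordinates. Fix $K>1$ and put $\beta=Kv$. Define
$$F(x)=\log\sum_ae^{\beta(x_a-v)},\qquad\varphi(x)=\exp(-e^{F(x)})=\prod_a\exp(-e^{\beta(x_a-v)}).$$

*Smoothing.* Since $|\exp(-e^y)-1\{y\le0\}|\le e^{-|y|}$,
$$|\varphi(x)-1\{\max_ax_a\le v\}|\le\sum_ae^{-Kv|x_a-v|}.$$
By (6), the cumulant generating function of $S_a$ has third derivative $o(v^{-3})$ on $[0,v]$, uniformly in $a$. So Lemma 6 applies, with $\Lambda(v)=v^2/2+o(1)$. Taking $w(y)=e^{-y-K|y|}$ gives
$$\limsup E\big|\varphi(S)-1\{\|S\|\le v\}\big|\le\frac{2K\lambda}{K^2-1}. \tag{7}$$
The same bound holds for $g$.

*Replacement.* Let $\pi_a(x)=e^{\beta x_a}/\sum_be^{\beta x_b}$. The derivatives of $\theta\mapsto F(x+\theta y)$ are the cumulants of $\beta y_a$ under the weights $\pi_a(x+\theta y)$. The first three derivatives of $t\mapsto\exp(-e^t)$ are bounded. Hölder's inequality therefore gives, for $j=1,2,3$,
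$$\Big|\frac{d^j}{d\theta^j}\varphi(x+\theta y)\Big|\le C\beta^j\sum_a\pi_a(x+\theta y)|y_a|^j. \tag{8}$$
By Jensen's inequality,
$$\pi_a(x+\theta y)\le\pi_a(x)\exp\Big\{\theta\beta\Big(y_a-\sum_b\pi_b(x)y_b\Big)\Big\}. \tag{9}$$

Fix $x$ and $\theta\in[0,1]$. If $y=\xi_m$, the exponent in (9) is at most $2\beta b_n=o(1)$. If $y$ is centered Gaussian with the covariance of $\xi_m$, the exponent is centered Gaussian with standard deviation at most $2\beta b_n$. In both cases the right side of (8), for $j=3$, has expectation at most $C\beta^3\max_aE|\xi_{ma}|^3$. In the Gaussian case this follows from Cauchy–Schwarz.

Replace the $\xi_m$ one at a time by independent Gaussian vectors. The Taylor terms of order at most two cancel, so
$$|E\varphi(S)-E\varphi(g)|\le C\beta^3\sum_m\max_aE|\xi_{ma}|^3\to0 .$$
Combine this with (7) and let $K\to\infty$. ∎

## 5. Removing the studentization

The statistic $M$ is unchanged if $X,Y$ are replaced by $X^\circ,Y^\circ$, so we make this replacement. Put $\ell=\log(np)$ and $d=p(p+1)/2$. In both cases of (A3), $\ell^3=o(n)$.

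Truncate each entry by $x\mapsto x1\{|x|\le b\}$. Take $b=C_0\sqrt\ell$ with $C_0$ large in case (a), and $b=n^{1/4-c_0}$ with $c_0>0$ small in case (b). Then:

- w.h.p. no entry of the sample changes;
- mixed moments of degree at most two change by $o((n\ell)^{-1/2})$;
- mixed moments of degree at most four change by $o(1/\ell)$.

In case (a), these facts follow from the sub-Gaussian tail bound and Cauchy–Schwarz. In case (b), $npb^{-q}\to0$, and a moment of degree $j\le4$ changes by $O(b^{j-q})$.

In the rest of this section the data are truncated. For $a=(i,j)$ with $i\le j$, let $D_a$ be the sample mean of $X_iX_j$ minus that of $Y_iY_j$. By (A1)–(A3), $n\operatorname{Var}D_a\asymp1$ uniformly. Define
$$S_a=\frac{D_a-ED_a}{\sqrt{\operatorname{Var}D_a}}=\sum_{m=1}^n\xi_{ma},$$
where $\xi_m$ is a centered function of $Z_m$ alone.

**Lemma 8.** The vector $S\in\mathbb R^d$ satisfies (6), and $\sqrt M=\|S\|+o_P((\log p)^{-1/2})$.

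*Proof.* We have $|\xi_{ma}|\le Cb^2/\sqrt n=o(\ell^{-1/2})$ and $E\xi_{ma}^2\le C/n$. The third absolute moment is $O(n^{-3/2})$ in case (a) and $O(b^2n^{-3/2})$ in case (b). This gives (6). Bernstein's inequality gives
$$\|S\|=O_P(\sqrt\ell),\qquad\|\bar X\|+\|\bar Y\|=O_P(\sqrt{\ell/n}).$$

Consider the $O(p^2)$ monomials $W=X_i^\alpha X_j^{\alpha'}$ with $\alpha,\alpha'\in\{0,1,2\}$. We claim that their sample means satisfy
$$\max_W|\bar W-EW|=o_P(1/\ell). \tag{10}$$
In case (b), $|W|\le b^4$ and $EW^2\le Cb^4$. Bernstein's inequality gives the bound $O_P(\sqrt{b^4\ell/n}+b^4\ell/n)$, which suffices.

In case (a), $|W|\le b^2|W|^{1/2}\le b^2(1+X_i^2+X_j^2)$. So $EW^2e^{|tW|}\le C$ for $|t|\le c/\ell$, and hence $Ee^{t(W-EW)}\le e^{Ct^2}$ in that range. For small fixed $\epsilon>0$, Chernoff's bound with $t=\pm\epsilon/(2C\ell)$ gives
$$P(|\bar W-EW|>\epsilon/\ell)\le2e^{-c'\epsilon^2n/\ell^2}=o(p^{-2}).$$
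This proves (10), and the same holds for $Y$.

The estimator $\hat\theta_{ij1}$ is a fixed polynomial in these sample means. Its value at the population means is $\operatorname{Var}(X_iX_j)+o(1/\ell)$. Thus, uniformly in $a$,
$$\hat\theta_{ij1}/n_1+\hat\theta_{ij2}/n_2=(1+o_P(1/\ell))\operatorname{Var}D_a .$$
Also $\hat\sigma_{ij1}-\hat\sigma_{ij2}=D_a+O_P(\ell/n)$, and $\sqrt n\,ED_a=o((\log p)^{-1/2})$ by (A1). Since $\ell/\sqrt n=o(\ell^{-1/2})$ and $\|S\|=O_P(\sqrt\ell)$, the lemma follows. ∎

For $\lambda=e^{-x/2}/\sqrt{8\pi}$, Mills' ratio gives $u_\lambda^2=x+4\log p-\log\log p+o(1)$. Lemmas 7 and 8, together with (2), therefore show:
$$M^\circ\Rightarrow G\quad\Longleftrightarrow\quad\text{(3) holds for }R=\operatorname{Cov}S. \tag{11}$$
When these hold, the events $\{M^\circ\le x\}$ and $\{\|S\|\le u_\lambda\}$ differ by a set of probability $o(1)$.

## 6. Proof of Theorem 1

Let $Z^\epsilon$ be obtained from $Z$ by resampling each observation independently with probability $\epsilon$. The next lemma is the known noise-stability bound for polynomial threshold functions [15, 16], combined with Peres's random-partition argument [17]. We include the proof.

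**Lemma 9.** If $U$ has order at most $k$ and $\nu\ge1$ is an integer, then
$$P\big(1\{U(Z)\le0\}\ne1\{U(Z^{1/\nu})\le0\}\big)\le2\nu^{-2^{-k}}.$$

*Proof.* Set $\operatorname{sgn}0=-1$. For a polynomial $Q$ on $\{\pm1\}^\nu$, consider the probability that $\operatorname{sgn}Q$ changes when a uniform bit of a uniform point is flipped. Let $\alpha_k$ be its maximum over degrees at most $k$, and take $Q$ attaining it.

Write $Q=x_iQ_i+Q_i'$, with $Q_i,Q_i'$ free of $x_i$, and let $s_i=\operatorname{sgn}Q_i$. Whenever flipping $x_i$ changes $\operatorname{sgn}Q$, we have $\operatorname{sgn}Q=x_is_i$. Otherwise $x_is_i\operatorname{sgn}Q$ averages to zero over $x_i$. Hence
$$\nu\alpha_k=E\Big[\operatorname{sgn}Q\sum_ix_is_i\Big]\le\Big\{E\Big(\sum_ix_is_i\Big)^2\Big\}^{1/2}.$$
Let $\partial_j$ be half the difference between the values at $x_j=1$ and $x_j=-1$. For $i\ne j$,
$$E[x_ix_js_is_j]=E[\partial_js_i\,\partial_is_j]\le\tfrac12E(\partial_js_i)^2+\tfrac12E(\partial_is_j)^2 .$$
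Since $\deg Q_i\le k-1$, we have $\sum_jE(\partial_js_i)^2\le\nu\alpha_{k-1}$. Therefore $\alpha_k^2\le1/\nu+\alpha_{k-1}$. Starting from $\alpha_0=0$, induction gives $\alpha_k\le2\nu^{-2^{-k}}$.

Now take an independent copy $Z'$ of $Z$, and assign each observation independently to one of $\nu$ bits, uniformly at random. Let $Z(x)$ use $Z_m$ or $Z_m'$ according to the value of its bit. Given $Z$, $Z'$ and the assignment, $U(Z(x))$ is a polynomial of degree at most $k$ in $x$. Flipping a uniform bit of a uniform $x$ produces a pair of samples with the law of $(Z,Z^{1/\nu})$. ∎

*Proof of Theorem 1.* Fix $x$ and the corresponding $\lambda$. Put $h=1\{\|S\|\le u_\lambda\}$.

The vector $(S(Z),S(Z^\epsilon))\in\mathbb R^{2d}$ is a sum of independent vectors satisfying (6). Its cross-covariance is $(1-\epsilon)R$. By (11), Lemma 7 and Proposition 5,
$$\operatorname{Cov}(h(Z),h(Z^\epsilon))\to0\quad\text{whenever }\epsilon\log p\to\infty. \tag{12}$$

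The operator $P_\epsilon f=E[f(Z^\epsilon)\mid Z]$ is self-adjoint, and $P_\epsilon^2=P_{2\epsilon-\epsilon^2}$. Put $\bar h=h-Eh$. By (12), if $\epsilon\log p\to\infty$ then
$$E(P_\epsilon\bar h)^2=\operatorname{Cov}\big(h(Z),h(Z^{2\epsilon-\epsilon^2})\big)\to0.$$
So, uniformly over all $f$ with values in $[0,1]$,
$$|\operatorname{Cov}(f,h)|\le|E[(f-P_\epsilon f)\bar h]|+|E[fP_\epsilon\bar h]|\le E|f(Z)-f(Z^\epsilon)|+o(1). \tag{13}$$

For (i), take $f=1_E$ and $\epsilon=1/\nu$ with $\nu=\lceil\sqrt{\log p}\rceil$. By Lemma 9, the last expectation is at most $2k\nu^{-2^{-k}}\to0$.

For (ii), let $f=\sum_Af_A$ be the Hoeffding decomposition. Then $\mathcal E(f)=\sum_A|A|Ef_A^2$, and
$$E(f(Z)-f(Z^\epsilon))^2=2\sum_A\big(1-(1-\epsilon)^{|A|}\big)Ef_A^2\le2\epsilon\,\mathcal E(f).$$
Take $\epsilon=\{(1+\mathcal E(f))\log p\}^{-1/2}$. Then $\epsilon\mathcal E(f)\to0$ and $\epsilon\log p\to\infty$.

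In both parts we may replace $h$ by $1\{M^\circ\le x\}$, by the remark after (11). Uniformity in $x$ follows from monotonicity and the continuity of $G$.

For the last assertion of (ii), take $f=\varphi(S)$ from Lemma 7, with $v=u_\lambda$ and $K$ large and fixed. By (7), $\operatorname{Cov}(f,h)$ stays bounded away from zero. By (8) with $j=1$ and (9),
$$E(\varphi(S)-\varphi(S-\xi_m))^2\le C\beta^2\max_aE\xi_{ma}^2\le C'\beta^2/n.$$
Hence $\mathcal E(f)=O(\log p)$. ∎

The same argument removes from [5, Theorem 3] every hypothesis except the Gumbel limit.

**Corollary 10.** Under (3), for fixed $k$ and uniformly over polynomials $Q$ of degree at most $k$,
$$P(Q(g)\le0,\ \|g\|\le u_\lambda)-e^{-\lambda}P(Q(g)\le0)\to0 .$$

*Proof.* Write $g$ as a sum of $\nu=\lceil\sqrt{\log d}\rceil$ i.i.d. Gaussian vectors. Resampling one of them at random gives a pair $(g,g')$ with $\varrho=1-1/\nu$. The proof of Lemma 9 applies with one summand per bit. Now repeat (13) with the Ornstein–Uhlenbeck operator, using Proposition 5 at correlation $\varrho^2$. ∎

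## 7. Proof of Theorem 3

We use the following consequence of [5, Theorem 2]. A standardized Gaussian vector of dimension $D\to\infty$ satisfies (3) if two conditions hold:

- its off-diagonal correlations are bounded in absolute value by a constant less than one;
- for some $\delta_D=o(1/\log D)$, each coordinate has absolute correlation above $\delta_D$ with at most $D^{o(1)}$ others.

We verify these for $R=\operatorname{Cov}S$ restricted to a set $J$ of $d-o(d)$ pairs. The remaining pairs produce an exceedance with probability $o(1)$, so (11) then gives $M^\circ\Rightarrow G$.

**Choice of $J$.** By (B1), the matrix $(\rho_{ij})_{i,j\in\mathcal I}$ has operator norm at most $s_p+p\delta$. So $c_m=\sum_{i\in\mathcal I}\gamma_{im}^2\le s_p+p\delta$, while $\sum_mc_m\le p$. Hence
$$\sum_{i,j\in\mathcal I}\sum_m\gamma_{im}^2\gamma_{jm}^2=\sum_mc_m^2=o(p^2/\log p).$$
By Markov's inequality there is $\delta'=o(1/\log p)$ such that all but $o(p^2)$ pairs satisfy $\sum_m\gamma_{im}^2\gamma_{jm}^2\le\delta'$ in both populations. Let $J$ consist of those pairs $i<j$ in $\mathcal I$ that also have $|\rho_{ij}|\le\delta$. Then $|J|/d\to1$.

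Take $a=(i,j)$ and $a'=(k,l)$ in $J$. Condition (B2), Cauchy–Schwarz and the truncation bounds give, uniformly,
$$r_{aa'}=\rho_{ik}\rho_{jl}+\rho_{il}\rho_{jk}+o(1/\log p). \tag{14}$$
For fixed $a$, the main term exceeds $2\delta$ in absolute value for at most $2s_p^2$ pairs $a'$. This is the second condition.

**The first condition.** Let $a\ne a'$. If the pairs share an index, the main term of (14) is at most $r_0+\delta^2$ in absolute value.

If they are disjoint, consider the $2\times2$ cross-correlation matrix between $(X_i,X_j)$ and $(X_k,X_l)$. Its entries are at most $r_0$ in absolute value, and its operator norm is at most $1+\delta$. If the two products in (14) have opposite signs, their sum is at most $r_0^2$ in absolute value.

Otherwise, sign changes of rows and columns make all four entries nonnegative. Their sum is then at most $2(1+\delta)$, so
$$|\rho_{ik}\rho_{jl}+\rho_{il}\rho_{jk}|\le\tfrac{r_0}2\big(|\rho_{ik}|+|\rho_{jl}|+|\rho_{il}|+|\rho_{jk}|\big)\le r_0(1+\delta).$$
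Thus $|r_{aa'}|\le r_0+o(1)$ in all cases, and $M^\circ\Rightarrow G$.

Under the additional hypotheses, Li and Chen [2, Theorems 1 and 2] proved $T/\hat\sigma\Rightarrow\Phi$. Their requirement $\operatorname{tr}\Sigma^2\to\infty$ can be met by rescaling the data, which leaves $T/\hat\sigma$ unchanged. Corollary 2 gives (1). ∎

## 8. Proof of Proposition 4

The obstruction is skewness, as for the largest sample correlation in Shao and Zhou [18].

Take $n_1=n_2=n/2$. Let $X$ have i.i.d. bounded coordinates with mean zero, variance one and third moment $\mu\ne0$. Let $Y$ have i.i.d. coordinates uniform on $[-\sqrt3,\sqrt3]$. All hypotheses except the growth condition hold. Put $v=u_\lambda\sim2\sqrt{\log p}$, so that $v^3\asymp\sqrt n$.

For $a=(i,j)$ with $i<j$, let $\xi_{ma}$ be $X_iX_j/\sqrt n$ or $-Y_iY_j/\sqrt n$, evaluated at observation $m$. Put
$$S_a=\sum_m\xi_{ma},\qquad Q_a=\sum_m\xi_{ma}^2-1,\qquad V_a^\pm=\pm S_a-vQ_a/2 .$$

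**One exceedance.** Let $\kappa_3=\sum_mE\xi_{ma}^3=\mu^2/(2\sqrt n)$ and $\omega=\lim\kappa_3v^3/3$. Then $\omega>0$, and $\omega$ does not depend on $\lambda$.

The variable $V_a^\pm$ is a sum of independent centered terms of size $O(n^{-1/2})$. Its variance is $1\mp v\kappa_3+O(v^2/n)$ and its third cumulant is $\pm\kappa_3+O(v/n)$. Its cumulant generating function has fourth derivative $O(1/n)$ on $[0,v]$. Hence
$$\Lambda(v)=v^2/2\mp\omega+o(1),\qquad\Lambda'(v)=v+o(1),\qquad\Lambda''(v)\to1 .$$
Lemma 6 with $w(y)=e^{-y}1\{y>0\}$ gives
$$\sum_{a,\pm}P(V_a^\pm>v)\to\lambda_*:=\lambda\cosh\omega .$$

**Two exceedances.** Suppose $(V,V')$ is a sum of $n$ independent centered vectors of size $O(n^{-1/2})$, with covariance matrix tending to the identity. For fixed $\eta>0$, Chernoff's bound for $V+\eta V'$ gives
$$P(V>v,\ V'>\eta v)\le p^{-2(1+\eta^2)+o(1)}. \tag{15}$$

Disjoint pairs $a,a'$ give independent events. The $O(p^3)$ distinct overlapping pairs contribute $o(1)$ in total, by (15) with $\eta=1$. The events $V_a^+>v$ and $V_a^->v$ are incompatible, because $Q_a\ge-1$. Bonferroni's inequality therefore gives
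$$\liminf P\big(\max_{a,\pm}V_a^\pm>v\big)\ge\lambda_*-\lambda_*^2/2. \tag{16}$$

**Return to $M$.** Apply (15) with $V=V_a^\pm$ and $V'$ equal to plus or minus a standardized sample mean. Take a union bound and let $\eta\downarrow0$ slowly. It follows that w.h.p. every $a=(i,j)$ with $V_a^\pm>v$ has $\bar X_i,\bar X_j,\bar Y_i,\bar Y_j=o(v/\sqrt n)$. For such pairs,
$$\tfrac{\sqrt n}2(\hat\sigma_{ij1}-\hat\sigma_{ij2})=S_a+o(1/v).$$

By Hoeffding's inequality, the sample means of $X_i$, $X_iX_j$ and $X_i^2X_j$ are $O_P(v/\sqrt n)$ uniformly over $i\ne j$. The same holds for $Y$. So, uniformly in $a$,
$$\Big\{\tfrac n4\big(\hat\theta_{ij1}/n_1+\hat\theta_{ij2}/n_2\big)\Big\}^{1/2}=\{1+Q_a+O_P(v^2/n)\}^{1/2}\le1+Q_a/2+O_P(v^2/n).$$
Thus, outside a set of probability $o(1)$, the event in (16) implies $\sqrt M>v-o(1/v)$.

If $M^\circ\Rightarrow G$, the latter event has limiting probability $1-e^{-\lambda}<\lambda$. But $\lambda_*-\lambda_*^2/2>\lambda$ for small $\lambda$, which contradicts (16). So the Gumbel limit fails, and with it (1). ∎

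## References

1. X. Yu, D. Li, L. Xue. Fisher's combined probability test for high-dimensional covariance matrices. arXiv:2006.00426; *J. Amer. Statist. Assoc.* 119 (2024), 511–524.
2. J. Li, S. X. Chen. Two sample tests for high-dimensional covariance matrices. *Ann. Statist.* 40 (2012), 908–940.
3. T. Cai, W. Liu, Y. Xia. Two-sample covariance matrix testing and support recovery in high-dimensional and sparse settings. *J. Amer. Statist. Assoc.* 108 (2013).
4. Y. He, G. Xu, C. Wu, W. Pan. Asymptotically independent U-statistics in high-dimensional testing. *Ann. Statist.* 49 (2021).
5. L. Feng, T. Jiang, X. Li, B. Liu. Asymptotic independence of the sum and maximum of dependent random variables with applications to high-dimensional tests. arXiv:2205.01638; *Statist. Sinica* (2024).
6. D. Chen, L. Feng. Asymptotic independence of the quadratic form and maximum of independent random variables with applications to high-dimensional tests. arXiv:2204.08628.
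7. L. Feng, B. Liu, Y. Ma. Testing for high-dimensional white noise. arXiv:2211.02964.
8. H. Shi. A note on the finite-exceedance dependence principle for sum–maximum asymptotic independence. arXiv:2611.03351.
9. I. Benjamini, G. Kalai, O. Schramm. Noise sensitivity of Boolean functions and applications to percolation. *Publ. Math. IHÉS* 90 (1999).
10. T. Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. *Far East J. Theor. Stat.* 48 (2014).
11. A. D. Barbour, L. Holst, S. Janson. *Poisson Approximation.* Oxford, 1992.
12. V. Chernozhukov, D. Chetverikov, K. Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. *Ann. Statist.* 41 (2013).
13. V. Chernozhukov, D. Chetverikov, K. Kato, Y. Koike. Improved central limit theorem and bootstrap approximations in high dimensions. *Ann. Statist.* 50 (2022).
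14. V. Chernozhukov, D. Chetverikov, K. Kato, Y. Koike. Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.
15. I. Diakonikolas, P. Raghavendra, R. Servedio, L.-Y. Tan. Average sensitivity and noise sensitivity of polynomial threshold functions. *SIAM J. Comput.* 43 (2014).
16. P. Harsha, A. Klivans, R. Meka. Bounding the sensitivity of polynomial threshold functions. *Theory Comput.* 10 (2014).
17. Y. Peres. Noise stability of weighted majority. arXiv:math/0412377.
18. Q.-M. Shao, W.-X. Zhou. Necessary and sufficient conditions for the asymptotic distributions of coherence of ultra-high dimensional random matrices. *Ann. Probab.* 42 (2014).
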